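# A short proof of Reading's bijection for generic rectangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that an explicit map $\gamma$ restricts to a bijection from 2-clumped permutations to generic rectangulations. We prove this theorem, for the same map, by deleting the largest entry of the permutation and the bottom-right tile of the rectangulation. The proof quotes no earlier result. It also gives the inverse bijection and the fibres of $\gamma$.

## 1. Introduction

A *tiling* is a decomposition of an axis-parallel rectangle, the *box*, into finitely many rectangles, the *tiles*, no four of which share a corner. Tile $a$ is *left of* tile $b$ if the right side of $a$ meets the left side of $b$, necessarily in a segment. The relation *below* is defined in the same way. Two tilings are *equivalent* if some bijection between their tiles exactly preserves both relations. An equivalence class is a *(generic) rectangulation*, and $\mathrm{gRec}_n$ is the set of rectangulations with $n$ tiles.

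Let $a$ be an entry of a permutation $x\in S_n$, and let $I$ be an interval of values not containing $a$. The *clumps of $I$ at $a$* are the maximal subintervals of $I$ whose members all stand on the same side of $a$ in $x$. The permutation is *2-clumped* if, whenever an entry $e$ is immediately followed by a smaller entry $a$, the interval $\{a+1,\dots,e-1\}$ has at most two clumps at $a$. Equivalently, $x$ avoids 3-51-2-4, 3-51-4-2, 2-4-51-3 and 4-2-51-3.

Reading defined a map $\gamma:S_n\to\mathrm{gRec}_n$, which we recall in Section 5.

**Theorem (Reading [9, Theorem 4.1]).** *For every $n\ge1$, the map $\gamma$ restricts to a bijection from the 2-clumped permutations in $S_n$ to $\mathrm{gRec}_n$.*

### Previous work

Reading's proof imports a theorem on lattice congruences of the weak order [8], a description of the fibres of the map from permutations to diagonal rectangulations [5], and the existence and uniqueness of diagonal representatives [1]. It then proves surjectivity by a long case analysis and identifies the fibres of $\gamma$ with congruence classes.

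The simplest earlier proof I know is that of Asinowski, Cardinal, Felsner and Fusy [2, Section 4]. They construct a poset on the tiles and give forward and backward algorithms for the map. They show that the linear extensions of the poset form a fibre and an interval of the weak order. Three further lemmas on patterns identify the minimum of that interval as its 2-clumped element. They also note that the map and the poset appear in work of Fujimaki and Takahashi [3].

Deleting a corner tile goes back to Hong et al. [4] and Nakano [7]. Merino and Mütze [6] use it for exhaustive generation. Our rim edges correspond to their insertion points, and Lemma 2 below is essentially their Lemma 2. Building on Reading's work, and arguing through diagonal rectangulations, they show that inserting a tile corresponds to inserting a largest entry [6, Lemma 28]. The criterion for inserting a largest entry into a 2-clumped permutation is in [9, Remark 5.2].

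### What is new

The contribution is a short, self-contained proof of the theorem from these two known recursions. It rests on two observations.

1. We extend Reading's labelling of the junctions inside a wall to all vertices, including the ends of walls and the boundary of the box. The equation $\gamma(x)=R$ then becomes a single condition: *the labels along each line of $R$ appear in the same order as in $x$*. Its behaviour under deletion follows from one chain of inequalities (Lemma 3).
2. One formula, $\delta=\min(c,2)$, matches clumps with the places where a tile can be inserted (Lemma 4).

Injectivity and surjectivity then follow together. The proof needs no weak order, no acyclicity or interval theorem for a poset, no diagonal representative of an arbitrary tiling, and no analysis of individual patterns. Sections 2 and 3 prove the elementary facts about tilings that we use, and Section 4 is the main argument.

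## 2. The code of a tiling

A *line* of a tiling is a maximal segment contained in the union of the boundaries of the tiles. The lines other than the four sides of the box are *walls*. We direct every line upward or rightward. A *vertex* is a corner of a tile, and an *edge* is the part of a line between two consecutive vertices.

Write $\overline a$ for the top-left corner of tile $a$ and $\underline a$ for its bottom-right corner. Write $\alpha$ and $\omega$ for the bottom-left and top-right corners of the box.

Every vertex other than a corner of the box is a T-junction, where one wall ends in the interior of a perpendicular line. Two tiles have a corner there, and for exactly one of them it is the top-left or bottom-right corner. So every vertex has exactly one name: $\overline a$, $\underline a$, $\alpha$ or $\omega$. Its *label* is its name with the bar removed.

The *word* of a line lists the names of its vertices in order. The *code* of the tiling is the set of these words, each marked as horizontal or vertical.

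"By symmetry" always refers to reflection in a line of slope $-1$. This reflection exchanges left with top, bottom with right, and $\alpha$ with $\omega$. It keeps the names $\overline a,\underline a$ and reverses every word.

**Lemma 1.** *The code determines, and is determined by, the relations "left of" and "below".*

*Proof.* By symmetry it suffices to treat vertical lines. The edges of the vertical walls correspond bijectively to the pairs $(a,b)$ with $a$ left of $b$. The code gives these pairs: $\underline a$ is the last underlined name before the edge, and $\overline b$ is the first overlined name after it.

Conversely, edge $(a,b)$ is immediately followed on its wall by edge $(a',b')$ exactly when either $a=a'$ and $b$ is below $b'$, or $b=b'$ and $a$ is below $a'$. The vertex between them is $\overline b$ in the first case and $\underline{a'}$ in the second. A wall begins at the vertex $\underline a$ of its first edge and ends at the vertex $\overline b$ of its last edge. This recovers the words of the walls.

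The word of the left side of the box is $\alpha$, followed by the top-left corners of the tiles with no tile left of them, in the order given by "below". The right side is similar. ∎

## 3. Deleting the corner tile

A *bottom tile* touches the bottom of the box, and a *right tile* touches its right side. The *corner tile* does both.

The *rim* is the following sequence of edges. First run up the left side of each bottom tile, taking these tiles from left to right. Then run along the top side of each right tile, taking these tiles from bottom to top.

Each of these sides ends with the label at which the next one begins. Indeed, the left side of a bottom tile $b$ ends at $\overline b$, and the next side begins at $\underline b$, or at $\overline b$ if $b$ is the corner tile. The right tiles are symmetric. Hence there is a sequence of *rim labels*
$$\alpha=r_0,\ r_1,\ \dots,\ r_s=\omega$$
such that the $i$th rim edge leads from label $r_{i-1}$ to label $r_i$. Every bottom tile and every right tile is a rim label. The rim can be read off the code: for example, the left side of a bottom tile $b$ is the initial part, up to $\overline b$, of the vertical word containing $\overline b$.

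Let $R$ be a tiling with $n\ge2$ tiles and corner tile $z$. The wall ending at $\overline z$ is either the top side or the left side of $z$. We describe the first case, the second being symmetric.

Let $b_1,\dots,b_m$ be the tiles standing on $z$, from left to right. Delete $z$ and extend these tiles to the bottom of the box. The result is a tiling $R^-$ with corner tile $b_m$.

```
    L                           L
    +-----+                     +-----+
    |     +-----+               |     +-----+
  --q b1  | b2  |             --q     |     |
    +-----+-----+      -->      | b1  | b2  |
  --p           |             --p     |     |
    |     z     |               |     |     |
 ---u-----------+            ---u-----+-----+
```

Let $L$ be the vertical line through $\overline z$ and let $u$ be its lowest vertex. Let $p$ and $q$ be the vertices just before and just after $\overline z$ on $L$. Possibly $p=u$ or $q=\overline{b_1}$. Only four words change:

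| Line | Word in $R$ | Word in $R^-$ |
|---|---|---|
| $L$ | $u\cdots p\ \overline z\ q\cdots\overline{b_1}\cdots$ | $u\cdots p\ q\cdots\overline{b_1}\cdots$ |
| top of $z$ | $\overline z\ \underline{b_1}\cdots\underline{b_m}$ | absent |
| bottom of the box | $\cdots u\ \underline z$ | $\cdots u\ \underline{b_1}\cdots\underline{b_m}$ |
| right side of the box | $\underline z\ \underline{b_m}\cdots$ | $\underline{b_m}\cdots$ |

The edge $\varepsilon(R)=pq$ of $R^-$ lies on the left side of $b_1$, so it is a rim edge. In the symmetric case too, we write $p$ and $q$ for the first and last vertices of $\varepsilon(R)$.

**Numbering the tiles.** Call a numbering of the tiles by $1,\dots,n$ *standard* if, for every $k<n$, the vertices $\underline k$ and $\overline{k+1}$ are the two ends of a wall.

No wall ends at $\underline z$, so a standard numbering has $z=n$. The only wall ending at $\overline z$ has its other end at $\underline{b_m}$, so $b_m=n-1$. The ends of all other walls have the same names in $R$ and $R^-$. Thus the standard numberings of $R$ are exactly those of $R^-$, extended by $z=n$. By induction, every tiling has exactly one standard numbering, and we use it from now on.

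Being standard is a condition on the code. So by Lemma 1, two tilings are equivalent if and only if they have the same code.

**Lemma 2.** *For $n\ge2$, the map $R\mapsto(R^-,\varepsilon(R))$ is a bijection from $\mathrm{gRec}_n$ to the set of pairs $(Q,\varepsilon)$ with $Q\in\mathrm{gRec}_{n-1}$ and $\varepsilon$ a rim edge of $Q$.*

*Proof.* By the table, the code of $R$ determines the code of $R^-$ and the edge $pq$. The table can also be read backward. The direction of $pq$ tells which of the two symmetric cases applies. In the case shown, $L$ is the line containing $pq$, its first vertex is $u$, and $\underline{b_1},\dots,\underline{b_m}$ are the vertices after $u$ on the bottom of the box. So the map is well defined and injective.

For surjectivity, assume by symmetry that $\varepsilon$ lies on the left side of a bottom tile $b$ of $Q$. If $\varepsilon$ is on the left side of the box, attach a new tile under all of $Q$.

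Otherwise choose a point $v$ inside $\varepsilon$ that is not level with any vertex, and let $h$ be its height above the bottom. Cut the box from $v$ straight down and from $v$ straight left. The first cut follows the side of $b$, so it enters no tile. Lower the cut-off piece by $h$, stretching the tiles crossed by the second cut. Fill the resulting notch at the bottom right with a new tile $z$.

This gives a tiling $R$ in which $\overline z$ is a T-junction between the two ends of $\varepsilon$. The tiling $R^-$ has the same lines as $Q$, with their vertices in the same order. So $R^-$ is equivalent to $Q$, and $\varepsilon(R)=\varepsilon$. ∎

## 4. The bijection

Given $x\in S_n$, write $a\prec b$ if $a$ precedes $b$ in the word $\alpha\,x\,\omega$. In such comparisons, and in lists of labels, a vertex stands for its label.

**Definition.** The permutation $x$ *fits* $R\in\mathrm{gRec}_n$ if the labels increase under $\prec$ along every line of $R$.

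Fitting is preserved if we reflect $R$ and reverse $x$. If $x$ fits $R$, then the rim labels satisfy
$$\alpha=r_0\prec r_1\prec\dots\prec r_s=\omega. \tag{1}$$

Let $x^-$ denote $x$ with the entry $n$ removed.

**Lemma 3.** *Let $n\ge2$ and $\varepsilon(R)=pq$. Then $x$ fits $R$ if and only if $x^-$ fits $R^-$ and $p\prec n\prec q$.*

*Proof.* By symmetry, assume the case shown in the table, where $z=n$. Each of the two conditions implies
$$u\preceq p\prec n\prec q\preceq b_1\prec\dots\prec b_m. \tag{2}$$
Given (2), the words in one column of the table are increasing if and only if those in the other column are. All other words are common to $R$ and $R^-$. ∎

**Lemma 4.** *Let $x\in S_n$ fit $R$, and let $1\le a\le n$. Then $a$ is a rim label of $R$ if and only if $\{a+1,\dots,n\}$ has at most two clumps at $a$.*

*Proof.* Let $c_x(a)$ be the number of $k$ with $a<k<n$ such that $a$ stands between $k$ and $k+1$ in $x$. The condition on clumps says that $c_x(a)\le1$. Put
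$$\delta_R(a)=\begin{cases}0&\text{if $a$ is a bottom tile or a right tile,}\\ 1&\text{if $a$ is any other rim label,}\\ 2&\text{otherwise.}\end{cases}$$
We prove by induction on $n$ that
$$\delta_R(a)=\min(c_x(a),2). \tag{3}$$

Both sides vanish for $a=n$, which also settles $n=1$. Let $a<n$. Reflecting $R$ and reversing $x$ changes neither side, so assume the case shown in the table. By Lemma 3 and induction, (3) holds for $x^-$ and $R^-$.

By (2), $n\prec b_m=n-1$. So on passing from $x^-$ to $x$, the number $c(a)$ increases by one if $n\prec a\prec b_m$, and is otherwise unchanged.

On passing from $R^-$ to $R$, the only change to the sequence of rim labels is that the stretch
$$p,\ q,\ \dots,\ b_m\qquad\text{becomes}\qquad p,\ n,\ b_1,\ \dots,\ b_m.$$
The old stretch runs up the left sides of $b_1,\dots,b_m$, starting at $p$. The new one runs along the left and top sides of tile $n$.

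By (1), the labels strictly inside the old stretch are exactly the rim labels $a$ of $R^-$ with $n\prec a\prec b_m$. They are of two kinds.

- The tiles $b_1,\dots,b_{m-1}$ stop being bottom tiles but remain rim labels. For them, $\delta$ goes from 0 to 1.
- The others label vertices in the interiors of those left sides, and they leave the rim. For them, $\delta$ goes from 1 to 2.

No other value of $\delta$ changes. Thus $\delta$ and $c$ change by the same amount on the rim labels of $R^-$. Off that rim, $\delta$ stays equal to 2 and $c$ stays at least 2. This proves (3). ∎

**Proposition 5.**

(a) *Every $x\in S_n$ fits exactly one $R\in\mathrm{gRec}_n$.*

(b) *Every $R\in\mathrm{gRec}_n$ is fitted by exactly one 2-clumped permutation.*

*Proof.* Both statements are clear for $n=1$. Let $n\ge2$ and use induction.

(a) The permutation $x^-$ fits exactly one $Q$. By (1), exactly one rim edge $pq$ of $Q$ satisfies $p\prec n\prec q$. Apply Lemmas 2 and 3.

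(b) Let $a$ be the label immediately after $n$ in $\alpha\,x\,\omega$. Then $x$ is 2-clumped if and only if

- $x^-$ is 2-clumped, and
- either $a=\omega$, or $\{a+1,\dots,n-1\}$ has at most two clumps at $a$.

Indeed, removing $n$ does not affect the clumps of a descent not involving $n$. It creates at most one new descent, $e\,a$ out of $e\,n\,a$, and $\{a+1,\dots,e-1\}$ has no more clumps at $a$ than $\{a+1,\dots,n-1\}$ has.

Let $\varepsilon(R)=pq$. By Lemma 3, and Lemma 4 applied to $x^-$, the permutation $x$ is 2-clumped and fits $R$ if and only if

1. $x^-$ is 2-clumped and fits $R^-$,
2. $p\prec n\prec q$, and
3. $n$ is immediately followed by a rim label of $R^-$.

By induction, exactly one $x^-$ satisfies the first condition. Since $p$ and $q$ are consecutive in the chain (1) for $R^-$, the other two conditions say precisely that $n$ stands immediately before $q$. So there is exactly one such $x$. ∎

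Sending $x$ to the rectangulation it fits is therefore a bijection from the 2-clumped permutations in $S_n$ to $\mathrm{gRec}_n$. It remains to compare this map with the definition of $\gamma$.

## 5. The map is Reading's

Reading [9, Section 3] defines $\gamma(x)$ in two stages.

The first stage is a tiling $\rho(x)$. Divide the diagonal of the box, from top left to bottom right, into pieces $1,\dots,n$. Draw the tiles $x_1,x_2,\dots,x_n$ in turn. At each step, let $T$ be the union of the left and bottom sides of the box with the tiles already drawn. To find $\overline k$, start at the upper end of piece $k$. If this point is outside $T$, move left until you meet $T$. Otherwise move up as far as possible in $T$. The corner $\underline k$ is found from the lower end of piece $k$ in the same way, moving down or right respectively.

We use only two features of this construction. Tile $k$ contains piece $k$ of the diagonal. Also, $T$ is always left- and bottom-justified, so that
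$$a\prec b\quad\text{whenever $a$ is left of or below $b$ in $\rho(x)$.} \tag{4}$$

The second stage uses *wall slides*. A wall slide exchanges two consecutive interior vertices of a wall at which other walls end from opposite sides. It changes nothing else in the code. The *wall shuffle* of a wall is, in our terms, the sequence of labels of its interior vertices. By definition, $\gamma(x)$ is obtained from $\rho(x)$ by wall slides, the tiles keeping their numbers, so that every wall shuffle is a subsequence of $x$.

**Lemma 6.** *The permutation $x$ fits $\gamma(x)$.*

*Proof.* The labels of the interior vertices of each wall of $\gamma(x)$ increase by definition. So it suffices to check the following three properties. Wall slides do not affect them, so we check them in $\rho(x)$.

*The numbering is standard.* Tiles $k$ and $k+1$ both contain the common end $v$ of pieces $k$ and $k+1$. They therefore lie on opposite sides of a wall through $v$, which by symmetry we take to be vertical. A tile on the left of this wall and lower than $k$ would lie weakly below and to the left of $v$. It could not contain a piece of the diagonal. So the wall begins at $\underline k$. Likewise it ends at $\overline{k+1}$.

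*Labels increase along the sides of the box.* Consecutive tiles along a side are in contact, so (4) applies.

*On each wall, the first label is least and the last is greatest under $\prec$.* By symmetry, take a vertical wall. Its labels are the tiles having a side in it. By (4), they increase upward on each side of the wall. The first label is the lowest tile on the left, which precedes the lowest tile on the right by (4). The last label is the highest tile on the right, which similarly follows the highest tile on the left. ∎

**Proof of the Theorem.** By Lemma 6 and Proposition 5(a), $\gamma(x)=R$ if and only if $x$ fits $R$. By Proposition 5(b), each $R$ has exactly one 2-clumped preimage. ∎

## 6. Two by-products

**The inverse bijection.** Delete the tiles $n,n-1,\dots,2$ in turn. Just before deleting tile $k$, record the label $q_k$ that follows $\overline k$ on the line having $\overline k$ in its interior. Then start from the word $1\,\omega$ and insert $k$ immediately before $q_k$, for $k=2,\dots,n$. By the proof of Proposition 5(b), dropping $\omega$ leaves the 2-clumped preimage.

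For example, take the pinwheel whose tiles $1,\dots,5$ are
$$[0,2]\times[2,3],\quad[0,1]\times[0,2],\quad[1,2]\times[1,2],\quad[2,3]\times[1,3],\quad[1,3]\times[0,1].$$
Here $q_5=3$, $q_4=\omega$ and $q_3=q_2=1$. The insertions give $1,\ 21,\ 231,\ 2314,\ 25314$.

**The fibres.** We also recover Reading's combinatorial description of the fibres [9, Propositions 4.3 and 4.4].

**Corollary 7.** *Let $y$ arise from $x$ by exchanging adjacent entries $e>a$. Then $\gamma(x)=\gamma(y)$ if and only if $\{a+1,\dots,e-1\}$ has at least three clumps at $a$. Each fibre of $\gamma$ is connected by such exchanges.*

*Proof.* If $e<n$, then $n$ has the same predecessors in $x$ and $y$. By Lemmas 2 and 3, $\gamma(x)=\gamma(y)$ is then equivalent to $\gamma(x^-)=\gamma(y^-)$. So we may assume $e=n$, in which case $x^-=y^-$. The two positions of $n$ select the same rim edge of $\gamma(x^-)$ exactly when $a$ is not a rim label. Now apply Lemma 4.

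A fibre is defined by conditions of the form "$a$ precedes $b$". If $x\ne y$ lie in the same fibre, some two adjacent entries of $x$ occur in the opposite order in $y$. Exchanging them in $x$ violates none of the conditions and reduces the number of pairs on which $x$ and $y$ disagree. Repeating this leads from $x$ to $y$ within the fibre. ∎
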